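\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\IR}{\mathbb R}
\newcommand{\II}{\mathbb I}
\newcommand{\w}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\U}{\mathcal U}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cbox}{\operatornamewithlimits{\boxdot}}
\newcommand{\ulim}{\mathrm u\mbox{-}\kern-2pt\varinjlim}
\newcommand{\tlim}{\mathrm t\mbox{-}\kern-2pt\varinjlim}

\title[A short proof of a criterion for LF-spaces]{A short proof of the Banakh--Repov\v s criterion for LF-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of the theorems of Banakh and Repov\v s which recognize LF-spaces among uniform direct limits and small box-products. The proof needs no assumption of local compactness or on strong $Z$-points, so it also confirms their conjecture on small box-products.
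\end{abstract}
\maketitle

\section{Introduction}

The aim of this paper is to simplify the proof of the criterion by which Banakh and Repov\v s \cite{BR} recognize spaces homeomorphic to (open subsets of) LF-spaces. The criterion underlies the results of \cite{BMRSY} on topological groups and of \cite{BY} on diffeomorphism groups.

An {\em LF-space} is the locally convex direct limit of an increasing sequence of Fr\'echet spaces. Examples are Hilbert spaces and the limit $\IR^\infty$ of the Euclidean spaces $\IR\subset\IR^2\subset\cdots$. By a theorem of Mankiewicz \cite{Man}, countable direct sums of Hilbert spaces exhaust the topological types of LF-spaces. Hilbert spaces were characterized topologically by Toru\'nczyk \cite{Tor81}, and $\IR^\infty$ by Sakai \cite{Sak84}. We shall use the following half of the latter result, in which $\tlim$ denotes the direct limit in the category of topological spaces.

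\begin{theorem}[Sakai]\label{sakai}
Let $X=\tlim K_n$, where $K_0\subset K_1\subset\cdots$ are finite-dimensional metrizable compacta. Suppose that, whenever $L\subset K$ are finite-dimensional metrizable compacta, every embedding $L\to X$ extends to an embedding of \textup{(}a neighborhood of $L$ in\textup{)} $K$. Then $X$ is homeomorphic to \textup{(}an open subset of\textup{)} $\IR^\infty$.
\end{theorem}

For general LF-spaces the appropriate limit is the uniform one, see \cite{BR10}. A {\em tower} is a sequence $X_0\subset X_1\subset\cdots$ of non-empty uniform spaces, each a subspace of the next. Its {\em uniform direct limit} $\ulim X_n$ is the set $\bigcup_nX_n$ with the finest uniformity for which the inclusions of all $X_n$ are uniformly continuous.

Throughout, spaces are Tychonoff, entourages are symmetric, $\II=[0,1]$, and $\cong$ means ``is homeomorphic to''. Finite products of metric spaces carry the max-metric. We write $B(A,U)$ for the set of points that are $U$-close to a point of $A$. A set containing $B(A,U)$ for some entourage $U$ is a {\em uniform neighborhood} of $A$. The base point of a pointed space is denoted by $*$, and the space is {\em non-isolated} if $\{*\}$ is not open in it.

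The {\em small box-product} $\cbox_{n\in\w}C_n$ of pointed spaces consists of the sequences $(c_n)\in\prod_nC_n$ with $c_n=*$ for almost all $n$, and has the box topology. For Hilbert spaces $E_n$, pointed at the origin, $\cbox_{n\in\w}E_n$ is their locally convex direct sum and hence an LF-space.

\begin{definition}
Let $A$ be a subset of a uniform space $X$ and $C$ be a pointed space. A {\em tube} with {\em fiber} $C$ is an open embedding $\gamma:A\times C\to X$ such that
\begin{itemize}
\item[(T1)] $\gamma(A\times V)$ is a uniform neighborhood of $A$ whenever $V$ is a neighborhood of $*$ in $C$;
\item[(T2)] $\gamma(a,c)\to a$ as $c\to *$, uniformly in $a\in A$.
\end{itemize}
We call $A$ {\em properly locally complemented} in $X$ if it has a tube with a non-isolated fiber, and {\em properly complemented} if it has a surjective tube with a non-isolated fiber.
\end{definition}

Note that $\gamma(a,*)=a$, and that a tube remains a tube when its fiber is shrunk to an open neighborhood of $*$. In the terminology of \cite{BR}, the set $A$ is {\em $C$-complemented} if it has a surjective tube with fiber $C$, and {\em locally $C$-complemented} if it has a tube whose fiber is an open neighborhood of $*$ in $C$.

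The first theorem is an explicit form of \cite[Theorem 1.3]{BR}.

\begin{theorem}\label{t:chart}
Let $(X_n)_{n\in\w}$ be a tower with tubes $\gamma_n:X_n\times C_n\to X_{n+1}$. For $m\in\w$ let
$$\Gamma_m:X_m\times\cbox_{n\ge m}C_n\to\ulim X_n$$
send $(x_m,(c_n)_{n\ge m})$ to the eventual value of the sequence $x_{n+1}=\gamma_n(x_n,c_n)$. Then $\Gamma_m$ is an open embedding whose image contains $X_m$. It is a homeomorphism if all the tubes are surjective.
\end{theorem}

The next two theorems are the main results.

\begin{theorem}\label{t:sbox}
Let $X_n$, $n\in\w$, be pointed spaces such that each product $X_0\times\dots\times X_n$ is homeomorphic to \textup{(}an open subset of\textup{)} a Hilbert space. Then $\cbox_{n\in\w}X_n$ is homeomorphic to \textup{(}an open subset of\textup{)} an LF-space.
\end{theorem}

\begin{theorem}\label{t:udl}
Let $(X_n)_{n\in\w}$ be a tower and $X=\ulim X_n$.
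\begin{enumerate}
\item If each $X_n$ is homeomorphic to \textup{(}an open subset of\textup{)} a Hilbert space and is properly complemented in $X_{n+1}$, then $X$ is homeomorphic to \textup{(}an open subset of\textup{)} an LF-space.
\item If each $X_n$ is locally homeomorphic to a Hilbert space and is properly locally complemented in $X_{n+1}$, then $X$ is locally homeomorphic to an LF-space.
\item If each $X_n$ is homeomorphic to a Hilbert space and is properly locally complemented in $X_{n+1}$, then $X$ is homeomorphic to an LF-space.
\end{enumerate}
\end{theorem}

Banakh and Repov\v s \cite[Theorem 1.6]{BR} proved Theorem~\ref{t:udl} for fibers that are {\em $lz$-pointed}. This means that the fiber is locally compact and non-isolated, or else that its base point is a strong $Z$-point (there are self-maps arbitrarily close to the identity, each missing a neighborhood of $*$). In item (3) they required the second alternative and metrizable uniformities. Since an isolated point is not a strong $Z$-point, Theorem~\ref{t:udl} contains their result. Theorem~\ref{t:sbox} is Conjecture~1.4 of \cite{BR}, proved there as Theorem~1.5 when infinitely many factors are $lz$-pointed. We know of no other proof of these results and of no earlier proof of the conjecture.

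The proof in \cite{BR} treats the two kinds of fibers separately. Strong $Z$-points are handled by the theorem that reduced products over such points are Hilbert manifolds. Locally compact fibers are brought to this case by splitting off infinitely many intervals. That step uses Edwards' ANR Theorem for manifolds modeled on the Hilbert cube $Q$, and the characterization and triangulation of $Q\times\IR^\infty$-manifolds.

We avoid the dichotomy and all of these tools by changing the tower. Choose an arc $J_n$ issuing from the base point of the fiber $C_n$ and put $Y_n=X_n\times J_n$. Then
$$X_0\subset Y_0\subset X_1\subset Y_1\subset\cdots,$$
so the two towers have the same limit. We shall see that, for infinite-dimensional $X_n$, the new tower has tubes with fibers $C_n\times E_{n+1}$, where $E_{n+1}$ is the model space of $X_{n+1}$. These fibers are Hilbert manifolds whatever the spaces $C_n$ look like, and Theorem~\ref{t:chart} then identifies the limit.

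This step, Proposition~\ref{p:arcs}, is the new ingredient. The auxiliary arguments adapt ideas of \cite{BR}, as indicated where they occur, but no result of that paper is assumed. We deal only with Hilbert spaces, and not with the axiomatic ``typical model spaces'' also considered in \cite{BR}.

Section~\ref{s:udl} contains the proof of Theorem~\ref{t:chart}, and Section~\ref{s:hm} the facts on Hilbert manifolds that we need. The tower $(Y_n)$ is constructed in Section~\ref{s:arcs}, and finite-dimensional towers are treated in Section~\ref{s:fd}. In Section~\ref{s:rec} we deduce Theorem~\ref{t:sbox} and items (1), (2) of Theorem~\ref{t:udl}. Item (3) is proved in Section~\ref{s:three}.

\section{Uniform direct limits and the proof of Theorem~\ref{t:chart}}\label{s:udl}

By definition, a uniform direct limit does not change when the tower is replaced by a subsequence. We shall use two results of \cite{BR10} (Theorem~1.1 with its proof, and Proposition~5.4).
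\begin{itemize}
\item[(U1)] A point $x\in X_0$ has a neighborhood base in $\ulim X_n$ formed by the sets $\bigcup_nS_n$, where $S_0=B(x,U_0)$, $S_{n+1}=B(S_n,U_{n+1})$, and each $U_n$ is an entourage of $X_n$.
\item[(U2)] If all $X_n$ are locally compact, then $\ulim X_n$ has the topology of $\tlim X_n$.
\end{itemize}

The following lemma is the core of \cite[Claim 3.2]{BR}.

\begin{lemma}\label{l:unif}
Let $\gamma:A\times C\to X$ be a tube, $V$ a neighborhood of $*$ in $C$, and $O$ a uniform neighborhood in $A$ of a set $S\subset A$. Then $\gamma(O\times V)$ is a uniform neighborhood of $S$ in $X$.
\end{lemma}

\begin{proof}
Take an entourage $U$ of $X$ with $A\cap B(S,U\circ U)\subset O$. Using (T2), shrink $V$ so that $\gamma(a,c)\in B(a,U)$ on $A\times V$. By (T1), the set $B(S,U)\cap\gamma(A\times V)$ is a uniform neighborhood of $S$. Each of its points $\gamma(a,c)$ has $a\in B(S,U\circ U)$, and hence $a\in O$.
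\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:chart}]
For $k\ge m$, the restriction of $\Gamma_m$ to $X_m\times C_m\times\dots\times C_{k-1}$ is an open embedding $g$ into $X_k$, which is onto if the tubes are. So $\Gamma_m$ is injective, its image contains $X_m$, and it is onto if the tubes are. Moreover, $\Gamma_m=\Gamma_k\circ(g\times\id)$. It therefore suffices to show that each $\Gamma_k$ is continuous and open at the points $(x,*,*,\dots)$. Dropping initial terms of the tower, we assume that $k=0$.

Given a neighborhood $\bigcup_nS_n$ of $x$ as in (U1), use (T2) to find neighborhoods $V_n\subset C_n$ of $*$ with $\gamma_n(S_n\times V_n)\subset S_{n+1}$. Then $\Gamma_0(S_0\times\cbox_nV_n)\subset\bigcup_nS_n$, which proves continuity.

Conversely, the image of a neighborhood $O_0\times\cbox_nV_n$ of $(x,*,*,\dots)$ is $\bigcup_nO_n$, where $O_{n+1}=\gamma_n(O_n\times V_n)$. Choose $U_0$ with $B(x,U_0\circ U_0)\subset O_0$, so that $O_0$ is a uniform neighborhood of $S_0$. If $O_n$ is a uniform neighborhood of $S_n$ in $X_n$, Lemma~\ref{l:unif} gives $U_{n+1}$ with $B(S_n,U_{n+1}\circ U_{n+1})\subset O_{n+1}$, and then $O_{n+1}$ is a uniform neighborhood of $S_{n+1}$. Thus $\bigcup_nO_n$ contains the neighborhood $\bigcup_nS_n$ of $x$.
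\end{proof}

Since the images of the maps $\Gamma_m$ cover the limit, we obtain:
\begin{itemize}
\item[(U3)] The topology of $\ulim X_n$ is the same for all choices of compatible uniformities that make $(X_n)$ a tower and the given maps $\gamma_n$ tubes.
\end{itemize}

\section{Hilbert manifolds}\label{s:hm}

For a Hilbert space $E$, an {\em $E$-manifold} will mean a non-empty metrizable space that is locally homeomorphic to $E$ and has density at most that of $E$. Such a space is a completely metrizable ANR.

In this section $E$ is infinite-dimensional, with closed unit ball $D$ (pointed at $0$) and unit sphere $S$. We rely on the following classical facts. For an account of the theory in arbitrary density, see \cite[Chapter 2]{Sak20}.
\begin{itemize}
\item[(H1)] $D\cong S\cong E$ \cite{Klee}.
\item[(H2)] The product of an $E$-manifold and a non-empty completely metrizable ANR of density at most that of $E$ is an $E$-manifold \cite{Tor74}.
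\item[(H3)] An $E$-manifold is homeomorphic to an open subset of $E$, and to $E$ itself if it is contractible \cite{HS}.
\item[(H4)] For every open cover $\U$ of an $E$-manifold $M$ there is a homeomorphism $h:M\times E\to M$ such that each pair $\{h(x,v),x\}$ lies in a member of $\U$ \cite{Sch}.
\item[(H5)] A homeomorphism between $Z$-sets of an $E$-manifold $M$ that is homotopic in $M$ to the inclusion extends to a homeomorphism of $M$ \cite{AM}, \cite{Chap}. Compact sets and closed collared sets are $Z$-sets in $M$.
\end{itemize}

The first lemma uses the construction of \cite[Lemma 4.1]{BR}. We need it only for an arc, where polar coordinates replace reduced products.

\begin{lemma}\label{l:collar}
Let $(M,d)$ be a metric $E$-manifold and $J$ a metric arc with an endpoint $*$. Then the subset $M=M\times\{*\}$ of $M\times J$ has a surjective tube $h:M\times D\to M\times J$.
\end{lemma}

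\begin{proof}
By compactness, $(J,*)$ is uniformly homeomorphic to $(\II,0)$, so let $J=\II$. In polar coordinates the map
$$M\times(D\setminus\{0\})\to M\times(0,1],\qquad(x,v)\mapsto(x,\|v\|),$$
is the projection along $S\cong E$ onto an $E$-manifold. Apply (H4) to the cover of $M\times(0,1]$ by the open balls with center $(y,t)$ and radius $t/5$. We get a homeomorphism $h$ between the same spaces such that
$$h(x,v)=(y,t)\quad\text{implies}\quad d(x,y)\le\tfrac12\|v\|\le t\le\tfrac32\|v\|.$$
By these inequalities, the formula $h(x,0)=(x,0)$ extends $h$ to a homeomorphism $M\times D\to M\times\II$ satisfying (T1) and (T2).
\end{proof}

\begin{lemma}\label{l:arc}
Let $C$ be a pointed space such that $P=C\times D$ is an $E$-manifold, and let $J\subset C$ be an arc containing $*$. Put $*_P=(*,0)$. There is a homeomorphism $\varphi:J\times P\to P$ with $\varphi(t,*_P)=(t,0)$ for all $t\in J$.
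\end{lemma}

\begin{proof}
By (H1)--(H3), both $J\times D$ and $D$ are homeomorphic to the homogeneous space $E$. So there is a homeomorphism $\psi:J\times D\to D$ with $\psi(*,0)=0$, and $\varphi_0(t,c,v)=(c,\psi(t,v))$ is a homeomorphism $J\times P\to P$. The embeddings $t\mapsto\varphi_0(t,*_P)$ and $t\mapsto(t,0)$ of $J$ into $P$ agree at $*$, so they are homotopic. By (H5), some homeomorphism $f$ of $P$ carries the first to the second. Put $\varphi=f\circ\varphi_0$.
\end{proof}

\section{Inserting arcs into a tower}\label{s:arcs}

Let $A\times C\to X$ be a tube in an $E$-manifold $X$, where $A\ne\emptyset$ and $E$ is any Hilbert space. The fiber $C$ is homeomorphic to a retract of an open subset of $X$. Hence it is a completely metrizable ANR of density at most that of $E$. In particular, $C$ is locally path-connected. So, if $C$ is non-isolated, every neighborhood of $*$ contains an arc with endpoint $*$.

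A tube in a metric space is called {\em isometric} if it preserves distances for some compatible metric on its fiber.

\begin{proposition}\label{p:arcs}
Let $E_n$, $n\in\w$, be infinite-dimensional Hilbert spaces. Let $(X_n)_{n\in\w}$ be a tower of metric $E_n$-manifolds with isometric tubes $\gamma_n:X_n\times C_n\to X_{n+1}$ whose fibers are non-isolated. Then there are subspaces $X_n\subset Y_n\subset X_{n+1}$ and tubes
$$\beta_n:Y_n\times P_n\to Y_{n+1}$$
such that $Y_n\cong X_n\times\II$ is an $E_n$-manifold and $P_n\cong C_n\times E_{n+1}$ is an $E_{n+1}$-manifold. If $\gamma_n$ is surjective, then so is $\beta_n$.
\end{proposition}

\begin{proof}
Denote all metrics by $d$ and identify $X_n\times C_n$ with its image in $X_{n+1}$. By (T1), this image contains the $2\e_n$-neighborhood of $X_n$ for some $\e_n>0$. Choose an arc $J_n\subset C_n$ of diameter less than $\e_n$ with endpoint $*$, and put $Y_n=X_n\times J_n$. Then $X_n\times C_n$ contains the $\e_n$-neighborhood of $Y_n$ in $X_{n+1}$.

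Fix $n$, let $D$ be the closed unit ball of $E_{n+1}$, and put $P=P_n=C_n\times D$. By (H1) and (H2), the spaces $Y_n$ and $P$ are manifolds as stated. Lemmas~\ref{l:collar} and~\ref{l:arc} provide a surjective tube and a homeomorphism
$$h:X_{n+1}\times D\to X_{n+1}\times J_{n+1}=Y_{n+1},\qquad\varphi:J_n\times P\to C_n\times D.$$
Let $\beta_n$ be the composition
$$Y_n\times P=X_n\times J_n\times P\xrightarrow{\ \id\times\varphi\ }X_n\times C_n\times D\subset X_{n+1}\times D\xrightarrow{\ h\ }Y_{n+1}.$$
It is an open embedding, and it is surjective if $X_n\times C_n=X_{n+1}$.

To check (T2), write $\varphi(t,p)=(c,v)$, so that
$$d\big(\beta_n(a,t,p),(a,t)\big)\le d\big(h((a,c),v),(a,c)\big)+d(c,t).$$
Since $J_n$ is compact, $(c,v)\to(t,0)$ uniformly in $t$ as $p\to *_P$. By (T2) for $h$, the right-hand side tends to zero uniformly in $(a,t)$.

To check (T1), take a neighborhood $V$ of $*_P$ and points $z_k=h(x_k,v_k)$ of $Y_{n+1}$ with $d(z_k,Y_n)\to0$. We must show that $z_k\in\beta_n(Y_n\times V)$ for large $k$. As $Y_n\subset X_{n+1}$, condition (T1) for $h$ gives $v_k\to0$, and then (T2) for $h$ gives $d(x_k,Y_n)\to0$. So, for large $k$, we have $x_k=(a_k,c_k)\in X_n\times C_n$ with $d(c_k,J_n)\to0$. The set $\varphi(J_n\times V)$ is a neighborhood of the compact set $J_n\times\{0\}$ in $C_n\times D$, so it eventually contains $(c_k,v_k)$. This means that $z_k\in\beta_n(Y_n\times V)$.
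\end{proof}

\section{Towers of finite-dimensional manifolds}\label{s:fd}

Here we apply Sakai's theorem in the same way as in \cite[\S10]{BR}.

\begin{proposition}\label{p:fd}
Let $(X_n)_{n\in\w}$ be a tower of $E_n$-manifolds, where all $E_n$ are finite-dimensional and each $X_n$ is properly locally complemented in $X_{n+1}$. Then $X=\ulim X_n$ is homeomorphic to an open subset of $\IR^\infty$. If $X_n\cong E_n$ for all $n$, then $X\cong\IR^\infty$.
\end{proposition}

\begin{proof}
By (U2), $X=\tlim X_n$. Choose compact sets $K_{n,0}\subset K_{n,1}\subset\cdots$ in $X_n$ whose interiors cover $X_n$. Then $X$ is also the topological direct limit of the finite-dimensional compacta $\bigcup_{n\le i}K_{n,i}$, $i\in\w$.

Let $L\subset K\subset\II^k$ be compacta and $f:L\to X$ be an embedding. The compact set $f(L)$ lies in some $X_n$. So $f$ extends to a map $\bar f:N\to X_n$ on a compact neighborhood $N$ of $L$ in $K$, and we can take $N=K$ if $X_n\cong E_n$. Let $\rho:K\to\II$ be a continuous function with zero set $L$. Then
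$$z\mapsto\big(\bar f(z),\rho(z),\rho(z)z\big)$$
embeds $N$ into $X_n\times\II^{k+1}$. Arcs in the fibers of $k+1$ consecutive tubes give an embedding $X_n\times\II^{k+1}\to X_{n+k+1}$ with $(x,0)\mapsto x$. The composition of these two embeddings extends $f$, so Theorem~\ref{sakai} applies.
\end{proof}

\section{Recognizing uniform direct limits and small box-products}\label{s:rec}

Suppose that each term $X_n$ of a tower is locally homeomorphic to a Hilbert space $E_n$ and is properly locally complemented in $X_{n+1}$. Then $E_{n+1}\ne\{0\}$, and $\dim E_n\le\dim E_{n+1}$ because a ball of $E_n$ embeds into $E_{n+1}$. It follows that
\begin{equation}\label{eq:tail}
\cbox_{n\ge m}E_n\cong\cbox_{n\in\w}E_n\quad\text{for every }m\in\w.
\end{equation}
Indeed, either both sides are $\IR^\infty$, or some $E_k$ with $k\ge m$ is infinite-dimensional and absorbs all the preceding factors.

The next theorem contains Theorem~\ref{t:udl}(1).

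\begin{theorem}\label{t:main}
Let $(X_n)_{n\in\w}$ be a tower of $E_n$-manifolds, each properly complemented in the next. Then $\ulim X_n$ is homeomorphic to an open subset of $\cbox_{n\in\w}E_n$. If $X_n\cong E_n$ for all $n$, then $\ulim X_n\cong\cbox_{n\in\w}E_n$.
\end{theorem}

\begin{proof}
By Proposition~\ref{p:fd} and \eqref{eq:tail}, we may assume that all $E_n$ are infinite-dimensional. Use the tubes to identify $X_{n+1}$ with $X_n\times C_n$. Choose metrics on $X_0$ and on the fibers, and give each $X_{n+1}$ the max-metric. The tubes become isometric, and by (U3) the topology of the limit is unchanged. Proposition~\ref{p:arcs} and Theorem~\ref{t:chart} now give
$$\ulim X_n=\ulim Y_n\cong Y_0\times\cbox_{n\in\w}P_n.$$
By (H3), there are open embeddings $Y_0\to E_0$ and $P_n\to E_{n+1}$, and after translations the latter preserve base points. Their product is an open embedding into $\cbox_{n\in\w}E_n$. If all $X_n$ are contractible, then so are $Y_0$, $C_n$ and $P_n$, and all these embeddings can be chosen surjective.
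\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:udl}(2)]
Let $X_n$ be locally homeomorphic to $E_n$. Shrink the fibers $C_n$ so that each $C_n$ embeds into $E_{n+1}$. Given $x\in X_m$, take an open neighborhood $O\subset X_m$ of $x$ homeomorphic to an open subset of $E_m$. For $n\ge m$ the space $O\times C_m\times\dots\times C_{n-1}$ is metrizable, has density at most that of $E_n$, and embeds openly into $X_n$. So it is an $E_n$-manifold.

With max-metrics and identity maps as tubes, these products form a tower as in Theorem~\ref{t:main}. By Theorem~\ref{t:chart}, its limit is $O\times\cbox_{n\ge m}C_n$, which is homeomorphic to an open neighborhood of $x$ in $X$. By Theorem~\ref{t:main} and \eqref{eq:tail}, this neighborhood embeds openly into $\cbox_{n\in\w}E_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sbox}]
Let $M_n=X_0\times\dots\times X_n$ be homeomorphic to (an open subset of) a Hilbert space $E_n$. If infinitely many factors are non-isolated, we group consecutive factors into finite blocks so that every block is non-isolated. Theorems~\ref{t:chart} and~\ref{t:main}, applied to the tower of finite products of blocks with max-metrics, give the conclusion.

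Otherwise there is $m$ such that every $M_n$ with $n\ge m$ is open and closed in the small box-product. Then $E_n\cong E_m$ for $n\ge m$, as these Hilbert spaces have homeomorphic non-empty open subsets. If all $M_n$ are homeomorphic to Hilbert spaces, or if $E_m=\{0\}$, then the $M_n$ are connected and the small box-product equals $M_m\cong E_m$. In the remaining case it is the topological sum of $M_m$ and the sets $M_{n+1}\setminus M_n$, $n\ge m$, which embed openly into pairwise disjoint balls of $E_m$.
\end{proof}

\section{Proof of Theorem~\ref{t:udl}(3)}\label{s:three}

Let $X_n\cong E_n$, and let $\gamma_n:X_n\times C_n\to X_{n+1}$ be tubes with non-isolated fibers. By Proposition~\ref{p:fd}, after dropping initial terms we may assume that all $E_n$ are infinite-dimensional. We shall make the tubes isometric, insert arcs, and then make the resulting tubes surjective.

Observe that for any tube $\gamma:A\times C\to Z$ and any sufficiently small closed neighborhood $F$ of $*$, the set $\gamma(A\times F)$ is closed in $Z$. Indeed, by (T1) and (T2) we can arrange that $B(A,U\circ U)\subset\gamma(A\times C)$ and $\gamma(A\times F)\subset B(A,U)$ for some entourage $U$. Then the closure of $\gamma(A\times F)$ lies in $\gamma(A\times C)$, where this set is closed.

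\begin{claim}\label{c:iso}
We may assume that $(X_n)$ is a tower of metric spaces and that the tubes $\gamma_n$ are isometric.
\end{claim}

\begin{proof}
Fix metrics on $X_0$ and on the fibers, and suppose that $X_n$ has been metrized. Take $\e>0$ such that $T=\gamma_n(X_n\times\{c:d(c,*)\le\e\})$ is closed in $X_{n+1}$, and transfer the max-metric to $T$ by $\gamma_n$. By Hausdorff's theorem \cite{Hau}, a compatible metric on a closed subset of a metrizable space extends to a compatible metric on the whole space. Let $d'$ be such an extension to $X_{n+1}$. Define a continuous function $\rho$ on $X_{n+1}$ by $\rho(\gamma_n(a,c))=d(c,*)$ on $T$ and $\rho=\e$ off $T$, and put
$$d(x,y)=\max\{d'(x,y),|\rho(x)-\rho(y)|\}.$$
This compatible metric agrees with $d'$ on $T$ and satisfies $d(x,X_n)\ge\rho(x)$. Hence, once $C_n$ is shrunk to the open $\e$-ball about $*$, the map $\gamma_n$ is an isometric tube for $d$. It is also a tube for the original uniformity. By (U3), the metrics constructed inductively in this way give the original topology on the limit.
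\end{proof}

Proposition~\ref{p:arcs} now yields a tower $(Y_n)$ with the same limit and with tubes whose fibers are $E_{n+1}$-manifolds. By (H3), $Y_n\cong E_n$. The last step follows the cut-and-paste argument of \cite[Lemma 6.2]{BR}.

\begin{claim}\label{c:onto}
For every $n$ there is a surjective tube $Y_n\times E_{n+1}\to Y_{n+1}$.
\end{claim}

\begin{proof}
Let $E=E_{n+1}$, with closed unit ball $D$, unit sphere $S$ and open unit ball $D^\circ$. Shrinking the fiber of $\beta_n$ to a copy of $(E,0)$ and rescaling, we get a tube $\beta:Y_n\times E\to Y_{n+1}$ for which $\beta(Y_n\times D)$ is closed. Put
$$W_0=Y_n\times(E\setminus D^\circ),\qquad W=Y_{n+1}\setminus\beta(Y_n\times D^\circ).$$
The space $W_0\cong Y_n\times S\times[1,\infty)$ is a contractible $E$-manifold by (H1) and (H2). The space $W$ is an $E$-manifold, since it is covered by its open subsets $\beta(W_0)$ and $Y_{n+1}\setminus\beta(Y_n\times D)$. As $S\cong E$ is an absolute retract, there is a retraction $D\to S$. It induces a retraction $Y_{n+1}\to W$, so $W$ is contractible too. By (H3), $W_0\cong E\cong W$.

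The sets $Y_n\times S$ and $\beta(Y_n\times S)$ are closed and collared in $W_0$ and $W$, respectively. By (H5), the map $\beta|Y_n\times S$ extends to a homeomorphism $W_0\to W$. Together with $\beta|Y_n\times D$, this gives a homeomorphism $Y_n\times E\to Y_{n+1}$. It satisfies (T1) and (T2) because it agrees with $\beta$ on $Y_n\times D$.
\end{proof}

By Claim~\ref{c:onto} and Theorem~\ref{t:chart},
$$X\cong\ulim Y_n\cong Y_0\times\cbox_{n\in\w}E_{n+1}\cong\cbox_{n\in\w}E_n,$$
which completes the proof of Theorem~\ref{t:udl}.

\end{document}
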